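\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{On the spectrum of random walks on complete finite $d$-ary trees:\\ a proof by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nestoridi and Nguyen describing the eigenvalues and an eigenbasis of the simple random walk on a complete finite $d$-ary tree. The proof looks at the first node where an eigenvector is nonzero, and it counts neither dimensions nor roots. It also recovers one eigenvalue, for $d=4$, that the original statement omits.
\end{abstract}

\section{Introduction}

The eigenvalues and eigenvectors of a reversible Markov chain determine its distribution at all times, but they can rarely be written down. Nestoridi and Nguyen \cite{NN} found them for the simple random walk on a complete finite $d$-ary tree, and applied the result to the interchange process. In this note we give a simpler proof of their main result, \cite[Theorem 1.1]{NN}. The only outside fact that we use is that a real symmetric matrix is diagonalizable.

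Let $d\ge 2$ and $h\ge 1$, and let $\mathcal T_h$ be the complete $d$-ary tree of height $h$, with root $\rho$ and $n$ nodes. Write $p(w)$ for the parent of a node $w$ and $c_1(w),\dots,c_d(w)$ for its children, with the conventions that $p(\rho)=\rho$ and that $c_j(w)=w$ when $w$ is a leaf. The transition matrix $Q_h$ of the walk is given by
\begin{equation}\label{eq:Q}
(d+1)\,Q_hf(w)=f(p(w))+\sum_{j=1}^d f(c_j(w)).
\end{equation}
Thus the walk crosses each incident edge with probability $1/(d+1)$ and otherwise stays put. Equivalently, $Q_h=I-L/(d+1)$, where $L$ is the graph Laplacian. In particular, $Q_h$ is symmetric.

Spectra of such trees have been computed in several ways. Rojo and Soto \cite{RS} factor the characteristic polynomial of $L$ into those of tridiagonal matrices. Chen and Jost \cite{CJ}, DeFord and Rockmore \cite{DR} (chiefly for the adjacency matrix), and Nestoridi and Nguyen \cite{NN} construct eigenvectors supported on subtrees, and then argue that these are independent and that there are $n$ of them. A third route, used for infinite trees by Allard and Froese \cite{AF} and Breuer \cite{Br}, splits the operator into an orthogonal sum of Jacobi matrices. In its finite form \cite[Section 2]{BB}, one checks that certain subspaces are invariant, that they are orthogonal, and that their dimensions add up to $n$. Each block then remains to be diagonalized.

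We keep the notation of \cite{NN}. The depth of a node $v$ is $\ell(v)$, the subtree formed by $v$ and its descendants is $\mathcal T^v$, and $\mathcal T^v_j=\mathcal T^{c_j(v)}$ when $v$ is not a leaf. For a complex number $x\neq 0$, put
\[
\lambda(x)=\frac{d}{d+1}\left(x+\frac1{dx}\right).
\]
The spectrum is governed by the $h+1$ equations
\begin{gather}
d^{h+1}x^{2h+2}=1, \tag{$A$}\label{eq:A}\\
d^{k+2}x^{2k+4}-d^{k+2}x^{2k+3}+dx-1=0,\qquad 0\le k\le h-1. \tag{$B_k$}\label{eq:B}
\end{gather}
We call a solution of one of these equations \emph{admissible} if it differs from $\pm1/\sqrt d$. When $d=4$, we also count $x=1/2$ as an admissible solution of $(B_0)$, and of no other equation.

\begin{theorem}\label{thm:spectrum}
\begin{enumerate}[label=(\alph*)]
\item The matrix $Q_h$ is diagonalizable and $1$ is a simple eigenvalue. The other eigenvalues are exactly the numbers $\lambda(x)$, where $x$ is an admissible solution of \eqref{eq:A} or of some \eqref{eq:B}. The solution set of each equation is invariant under $x\mapsto 1/(dx)$, and $\lambda(x')=\lambda(x)$ if and only if $x'\in\{x,1/(dx)\}$. Hence $x\mapsto\lambda(x)$ is $2$-to-$1$ on admissible solutions, except that for $d=4$ the eigenvalue $4/5$ comes from $x=1/2$ alone.

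\item If $x$ is an admissible solution of \eqref{eq:A}, then the function equal to
\begin{equation}\label{eq:sym}
\frac{dx^2-x}{dx^2-1}\,x^i+\frac{x-1}{dx^2-1}\,\frac{1}{d^ix^i}
\end{equation}
at the nodes of depth $i$, for $0\le i\le h$, is an eigenvector for $\lambda(x)$.

If $x$ is an admissible solution of \eqref{eq:B}, $\ell(v)=h-1-k$ and $1\le j\le d-1$, then the following function is an eigenvector for $\lambda(x)$. At $w\in\mathcal T^v_j$ it equals
\begin{equation}\label{eq:anti}
\frac{dx^{i+2}}{dx^2-1}-\frac{1}{(dx^2-1)d^ix^i},\qquad\text{where } i=\ell(w)-h+k,
\end{equation}
at $w\in\mathcal T^v_{j+1}$ it equals the negative of this expression, and elsewhere it is $0$. (For $i=0$ the expression is identically $1$. We give it this value also when $d=4$, $k=0$, $x=1/2$.)

\item The solutions $x$ and $1/(dx)$ give the same vectors in (b). These vectors, each taken once, and the all-$1$ vector form an eigenbasis of $Q_h$.
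\end{enumerate}
\end{theorem}

For $d\ne4$ this is precisely \cite[Theorem 1.1]{NN}. For $d=4$ the statement there excludes $x=1/2$, and has to be amended as above. Indeed, the function equal to $1$ and $-1$ at two sibling leaves and to $0$ elsewhere is an eigenvector for $d/(d+1)=4/5$, and the only solution of $\lambda(x)=4/5$ is $x=1/2=1/\sqrt d$.

The proof treats one eigenspace at a time. List the nodes level by level. The vectors of Theorem \ref{thm:spectrum} that belong to a given eigenvalue have their first nonzero entries at different nodes, so they are independent. Conversely, take any eigenvector and average it over the levels of the subtree rooted at its first nonzero entry. The averages show that one of the listed vectors starts at the same node, so we can subtract a multiple of that vector and repeat. This argument replaces the structure lemma, the diagonalization of the projected chains, the count of eigenvectors and the inductive proof of independence in \cite{NN}. It needs no orthogonality relations. Nor do we need to know how many roots the equations have, whether they are simple, or whether two equations share a root.

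The eigenvectors, their names and the parameter $x$ are taken from \cite{NN}. Averaging over levels is a standard device; see \cite[Lemma 10.17]{Nica}. The closest earlier step that we know is in \cite{CJ}, where an eigenvector that is nonzero at the root of a tree or subtree is symmetrized, although completeness is proved there by counting. The elimination is the usual one for vectors in echelon form, and bases of tree eigenspaces with a prescribed pattern of zeros appear in Sander and Sander \cite{SS}. Our contribution is to combine averaging and elimination so that they yield each whole eigenspace directly.

\section{The spectrum of $Q_h$}

Fix any $\lambda\in\mathbb C$ and let $E(\lambda)=\ker(Q_h-\lambda I)$, which may be zero. Let $(r_i)_{i\ge-1}$ and $(s_i)_{i\ge -1}$ be the solutions of the recurrence
\begin{equation}\label{eq:rec}
y_{i-1}+d\,y_{i+1}=(d+1)\lambda\,y_i\qquad(i\ge0)
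\end{equation}
with initial values $(r_{-1},r_0)=(1,1)$ and $(s_{-1},s_0)=(0,1)$.

\emph{Layer $i$} of a subtree $\mathcal T^u$ is the set of its nodes at distance $i$ from $u$.

\begin{observation}\label{obs}
Let $f$ be a function on $\mathcal T_h$, let $u$ be a node, and put $k=h-\ell(u)$. For $0\le i\le k$, let $y_i$ be the mean of $f$ on layer $i$ of $\mathcal T^u$, and set $y_{-1}=f(p(u))$ and $y_{k+1}=y_k$. If $Q_hf=\lambda f$ on $\mathcal T^u$, then \eqref{eq:rec} holds for $0\le i\le k$. The converse is true if $f$ is constant on each layer of $\mathcal T^u$.
\end{observation}

Indeed, by \eqref{eq:Q} the mean of $(d+1)Q_hf$ on layer $i$ is $y_{i-1}+d\,y_{i+1}$, and if $f$ is constant on each layer then so is $Q_hf$.

We now single out some nodes $u$, called \emph{pivots}, and attach a vector $g_u$ to each of them.
\begin{itemize}
\item The root is a pivot if $r_{h+1}=r_h$. Its \emph{completely symmetric} vector is $g_\rho(w)=r_{\ell(w)}$.
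\item Let $u\ne\rho$ be the $j$-th child of its parent $v$, and put $k=h-\ell(u)$. Then $u$ is a pivot if $j\le d-1$ and $s_{k+1}=s_k$. Its \emph{pseudo anti-symmetric} vector $g_u$ equals $s_i$ on layer $i$ of $\mathcal T^v_j$, equals $-s_i$ on layer $i$ of $\mathcal T^v_{j+1}$, and is $0$ elsewhere.
\end{itemize}

\begin{lemma}\label{lm:basis}
The vectors $g_u$, where $u$ ranges over the pivots, form a basis of $E(\lambda)$.
\end{lemma}

\begin{proof}
If $\rho$ is a pivot, then $g_\rho\in E(\lambda)$ by Observation \ref{obs}. For a pivot $u\neq\rho$ we have $g_u(v)=0=s_{-1}$, so the observation gives $Q_hg_u=\lambda g_u$ on $\mathcal T^v_j$ and on $\mathcal T^v_{j+1}$. At $v$ this equation reads $1-1=0$, and at the remaining nodes all its terms vanish. So $g_u\in E(\lambda)$.

Order the nodes by increasing depth, with siblings in the order of their indices. The first nonzero entry of $g_u$ is $g_u(u)=1$. Hence the $g_u$ are linearly independent.

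Now let $f\in E(\lambda)$ be nonzero, let $u$ be the first node with $f(u)\ne0$, and scale $f$ so that $f(u)=1$. We claim that $u$ is a pivot. Take $k$ and $y$ as in Observation \ref{obs}, and recall that $y_{k+1}=y_k$. If $u=\rho$, then $(y_{-1},y_0)=(1,1)$, so $y_i=r_i$ for $i\le h+1$, and $r_{h+1}=r_h$. Otherwise the parent $v$ of $u$ precedes $u$, so $(y_{-1},y_0)=(0,1)$. Hence $y_i=s_i$ for $i\le k+1$, and $s_{k+1}=s_k$. Moreover, $u$ is not the $d$-th child of $v$. If it were, $f$ would vanish at $v$, at $p(v)$ and at the other children of $v$, and $Q_hf(v)=\lambda f(v)$ would force $f(u)=0$. This proves the claim.

The vector $f-g_u$ lies in $E(\lambda)$ and vanishes at $u$ and at all earlier nodes. Repeating this step, we reach $0$ after at most $n$ subtractions. So the $g_u$ span $E(\lambda)$.
\end{proof}

It remains to express the pivots and their vectors in terms of $x$. Let $x$ and $z=1/(dx)$ be the roots, in either order, of
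\begin{equation}\label{eq:char}
d\,t^2-(d+1)\lambda\,t+1=0.
\end{equation}
These are exactly the solutions of $\lambda(t)=\lambda$, and they coincide if and only if $x=\pm1/\sqrt d$. The sequences $x^i$ and $z^i$ solve \eqref{eq:rec}, and so does $ix^i$ when $x=z$. Comparing the values at $i=-1$ and $i=0$ gives
\begin{equation}\label{eq:s}
s_i=\frac{x^{i+1}-z^{i+1}}{x-z}\quad\text{if }x\ne z,\qquad\qquad s_i=(i+1)x^i\quad\text{if }x=z.
\end{equation}

\subsection{Completely symmetric eigenvectors}

\begin{lemma}\label{lm:sym}
We have $r_{h+1}=r_h$ if and only if $\lambda=1$ or $x$ is an admissible solution of \eqref{eq:A}. In the first case $r_i=1$ for all $i$, and in the second $r_i$ is given by \eqref{eq:sym}.
\end{lemma}

\begin{proof}
For all $i\ge-1$,
\[
r_{i+1}-r_i=\frac{(d+1)(\lambda-1)}{d}\,s_i,
\]
since both sides solve \eqref{eq:rec} and they agree at $i=-1$ and $i=0$. So $r$ is constant if $\lambda=1$, and otherwise $r_{h+1}=r_h$ is equivalent to $s_h=0$. By \eqref{eq:s}, $s_h=0$ means that $x\ne z$ and $(x/z)^{h+1}=1$. As $x/z=dx^2$, this says that $x$ is an admissible solution of \eqref{eq:A}. Finally, \eqref{eq:sym} is a linear combination of $x^i$ and $z^i$ that equals $1$ at $i=-1$ and $i=0$, so it is $r_i$.
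\end{proof}

\subsection{Pseudo anti-symmetric eigenvectors}

\begin{lemma}\label{lm:anti}
Let $0\le k\le h-1$. We have $s_{k+1}=s_k$ if and only if $x$ is an admissible solution of \eqref{eq:B}. In that case $s_i$ is given by \eqref{eq:anti} for $0\le i\le k$.
\end{lemma}

\begin{proof}
Suppose that $x\neq z$. By \eqref{eq:s} and $dxz=1$,
\begin{align*}
(dx)^{k+2}(x-z)(s_{k+1}-s_k)&=(dx)^{k+2}\left(x^{k+1}(x-1)-z^{k+1}(z-1)\right)\\
&=d^{k+2}x^{2k+3}(x-1)+dx-1,
\end{align*}
which is the left side of \eqref{eq:B}. Multiplying the numerator and denominator in \eqref{eq:s} by $dx$ gives \eqref{eq:anti}.

Suppose that $x=z$, so that $dx^2=1$. By \eqref{eq:s}, $s_{k+1}=s_k$ means that $x=\frac{k+1}{k+2}$, and then $d(k+1)^2=(k+2)^2$. Since $k+1$ and $k+2$ are coprime, this happens exactly when $k=0$, $d=4$ and $x=1/2$. This is the additional admissible solution, and for it $s_0=1$ as required.
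\end{proof}

\subsection{Proof of Theorem \ref{thm:spectrum}}

The map $x\mapsto1/(dx)$ preserves the solutions of \eqref{eq:A}, because it inverts $dx^2$. It fixes $\pm1/\sqrt d$, and by Lemma \ref{lm:anti} it preserves the other solutions of \eqref{eq:B}, because $s$ depends only on $\lambda$. The fibres of $x\mapsto\lambda(x)$ were identified after \eqref{eq:char}.

The fibre over $\lambda=1$ is $\{1,1/d\}$. Since $d\ge2$, the number $1$ solves none of the $h+1$ equations, and hence neither does $1/d$. By Lemmas \ref{lm:sym} and \ref{lm:anti}, the root is the only pivot for $\lambda=1$. By Lemma \ref{lm:basis}, $E(1)$ is spanned by the all-$1$ vector.

For $\lambda=\lambda(x)\ne1$, Lemmas \ref{lm:sym} and \ref{lm:anti} show that the $g_u$ are exactly the vectors attached to $x$ in (b). They depend only on $\lambda$, and by Lemma \ref{lm:basis} they form a basis of $E(\lambda)$. This proves (b), and shows that $\lambda$ is an eigenvalue if and only if $x$ is an admissible solution of one of the equations. Finally, $Q_h$ is real and symmetric, so the whole space is the direct sum of its eigenspaces. This gives (c) and completes (a). \qed

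\end{document}
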